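\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\rt}{\mathfrak{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\newtheorem{St}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\numberwithin{equation}{section}

\title{Bellman function for extremal problems in $\BMO$:\\ evolution for arbitrary boundary data and its exact complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanisvili, Stolyarov, Vasyunin, and Zatitskiy described how the Bellman function of the functional $\int f(\varphi)$ on a ball of $\BMO$ evolves with the radius. They assumed that $f\in C^2$ and that $f'''$ changes sign finitely many times, and proved that the evolution has finitely many essentially critical points. We remove both assumptions: the picture and the laws of its evolution are established for every Borel function of admissible exponential growth. In the original setting we replace finiteness by the optimal bound. If $f''$ has $n$ local maxima, each attained at a single point, there are at most $(3n^2+n+2)/2$ essentially critical points, and this number is attained for every $n$.
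\end{abstract}

\section{Introduction}

\subsection{Historical remarks}

Write $\av{\varphi}_J$ for the mean of $\varphi$ over an interval $J$, omitting $J$ if $J=[0,1]$. The ball $\BMO_\eps$ consists of those $\varphi\in L^2[0,1]$ for which $\av{\varphi^2}_J-\av{\varphi}_J^2\le\eps^2$ on every subinterval $J$. Sharp estimates of integral functionals on this ball are encoded in the Bellman function
\begin{equation}\label{Bf}
\B_\eps(x;f)=\sup\big\{\av{f(\varphi)}\mid \av{\varphi}=x_1,\ \av{\varphi^2}=x_2,\ \varphi\in\BMO_\eps\big\}.
\end{equation}
Its domain is the strip $\Omega_\eps=\{x\mid x_1^2\le x_2\le x_1^2+\eps^2\}$. The lower parabola is called the fixed boundary and the upper one the free boundary.

This function was computed for the exponential, for powers, and for indicators in \cite{SV,SV2,VV}. A general theory was begun in \cite{IOSVZ} and developed by Ivanisvili, Stolyarov, Vasyunin, and Zatitskiy in \cite{ISVZ}. Let us call $f$ \emph{regular} if $f\in C^2$, the function $f''$ has finitely many intervals of monotonicity, and $\int e^{-|s|/\eps_\infty}|df''(s)|<\infty$. For regular $f$ and $\eps<\eps_\infty$, the main result of \cite{ISVZ} has three parts.
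\begin{itemize}
\item $\B_\eps$ is the minimal locally concave function with boundary values $f$.
\item The strip splits into standard figures, which obey a short list of laws as $\eps$ increases: cups grow, trolleybuses shrink, multitrolleybuses disintegrate, and the numbers of roots and leaves of the graph of the foliation do not increase.
\item There are finitely many essentially critical points, that is, moments at which the picture has to be rebuilt. This turns the evolution into an algorithm.
\end{itemize}

Stolyarov and Zatitskiy \cite{SZ,SZ2} freed the first part from regularity. The other two parts were carried over to other planar domains in \cite{ISVZ2}, still for smooth data whose torsion changes sign finitely many times. Recently Dobronravov \cite{D} proved that a minimal locally concave function on an arbitrary fixed domain is foliated by sets on which it is affine. To our knowledge, the evolution has not been described for irregular $f$, and no bound for the number of critical points has been given. The method of \cite{ISVZ} starts from a finite picture for small $\eps$ and passes from one critical point to the next. For general $f$ there is no such starting picture.

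We prove the second part with no smoothness and no restriction on the sign changes (Theorem~\ref{TB}), and we make the third part exact (Theorem~\ref{TC}). The figures, their names, and the form of the laws come from \cite{ISVZ}. The picture for a fixed $\eps$ is derived from that paper by approximation. The laws are then proved by a direct comparison of two radii. One of them resembles Sturm's theorem on the zeros of solutions of the heat equation.

\subsection{Structure of the paper}

Section~\ref{s2} contains the definitions and the statements. In Section~\ref{s3} we obtain the picture for a fixed radius, and in Section~\ref{s4} we study its evolution. Section~\ref{s5} is devoted to the number of critical points.

\section{Setting and description of results}\label{s2}

\subsection{Conditions on $f$}

Our only assumption is that $f$ is a Borel function with
\begin{equation}\label{G}
|f(s)|\le Ce^{|s|/\eps_\infty}.
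\end{equation}
All radii lie in $(0,\eps_\infty)$. Regular functions satisfy \eqref{G} by \cite[Lemma 2.1.13]{ISVZ}. We use three known facts.
\begin{itemize}
\item If $\varphi\in\BMO_\eps$ and $\sigma>\eps$, then $\av{e^{(\varphi-\av{\varphi})/\sigma}}\le e^{-\eps/\sigma}/(1-\eps/\sigma)$ (the sharp John--Nirenberg inequality \cite{SV}). Hence $\B_\eps$ is locally bounded.
\item Truncation and monotone rearrangement preserve $\BMO_\eps$; see \cite{K} and \cite[Section 2.2]{ISVZ}.
\item If $f$ is Borel, locally bounded, and bounded below, then $\B_\eps$ is the least locally concave function on $\Omega_\eps$ that majorizes $f$ on the fixed boundary \cite{SZ}. Here ``locally concave'' means concave on each segment in $\Omega_\eps$.
\end{itemize}

The last fact holds under \eqref{G} as well. Indeed, put $E(s)=\cosh(s/\sigma)$ with $\eps<\sigma<\eps_\infty$. The functions $f+\eta E$ are bounded below and $\B_\eps(\cdot\,;f+\eta E)\to\B_\eps(\cdot\,;f)$ as $\eta\downarrow0$, so the limit is locally concave. If $G$ is a locally concave majorant of $f$, then $\B_\eps(\cdot\,;f+\eta E)\le G+\eta\B_\eps(\cdot\,;E)$, and minimality follows.

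Put $U(s)=(s,s^2)$ and let $f^*$ be the upper semicontinuous envelope of $f$. Since $\B_\eps$ is continuous in the interior of the strip,
\[
\B_\eps\big((1-\theta)U(s)+\theta x\big)\ge(1-\theta)f^*(s)+\theta\B_\eps(x),\qquad 0<\theta<1,
\]
for interior points $x$ near $U(s)$. So $\B_\eps$ remains locally concave when its boundary values are raised to $f^*$. By minimality, $f$ and $f^*$ have the same Bellman function off the fixed boundary. \emph{From now on $f$ is upper semicontinuous.}

\subsection{The picture}

We identify a polynomial $q$ of degree at most two with the affine function on $\R^2$ for which $q(U(s))=q(s)$. We call it a \emph{plane}, and we call $q''=2\partial q/\partial x_2$ its \emph{curvature}. Subtracting a plane from $f$ subtracts it from $\B_\eps$.

Let $W_\eps(t)=(t,t^2+\eps^2)$. The segments from $W_\eps(t)$ to $U(t-\eps)$ and to $U(t+\eps)$ are the \emph{left} and the \emph{right tangents} at $t$, with \emph{feet} $t-\eps$ and $t+\eps$. Together they cut off the convex set
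\[
K_t=\{x\in\Omega_\eps\mid |t-x_1|\le r(x)\},\qquad r(x)=(\eps^2+x_1^2-x_2)^{1/2}.
\]
A function on an interval is \emph{unimodal} if it first does not decrease and then does not increase; either part may be empty. We drop the index $\eps$ when it is clear.

\begin{Th}\label{TA}
Put $g_\eps(t)=\B_\eps(W_\eps(t))$.
\begin{enumerate}
\item[\textup{(a)}] The derivative $g'$ exists and is locally Lipschitz. The second derivative has a representative $\kappa=\kappa_\eps$ that is unimodal on every open interval of length $2\eps$ and equals at each point the larger of its one-sided limits.
\item[\textup{(b)}] The plane
\[
q_t(s)=g(t)+g'(t)(s-t)+\tfrac12\kappa(t)\big((s-t)^2-\eps^2\big)
\]
majorizes $\B_\eps$ on $K_t$, and $q_t(s)=f(s)$ for some $s\in[t-\eps,t+\eps]$.
\item[\textup{(c)}] Let $L$ and $R$ be the supports of the positive and the negative parts of the measure $d\kappa$. Then $\B_\eps=q_t$ on the left tangent at each $t\in L$ and on the right tangent at each $t\in R$.
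\end{enumerate}
\end{Th}

For regular $f$, the quantity $\eps\kappa'$ is the force of \cite{ISVZ}. The unimodality in (a) is equivalent to
\begin{equation}\label{sep}
t\in R,\quad t'\in L,\quad t<t'\quad\Longrightarrow\quad t'-t\ge2\eps.
\end{equation}
Evaluating (b) at $U(t)$ and $U(t\pm\eps)$, we get
\begin{equation}\label{basic}
\kappa(t)\le 2\eps^{-2}\big(g(t)-f(t)\big),\qquad f(t\pm\eps)\le g(t)\pm\eps g'(t).
\end{equation}

\begin{Def}
Let $(t_1,t_2)$ be a component of $\R\setminus(L\cup R)$. On it, $q_t$ is one and the same plane $q$. The \emph{left side} of the component is the right tangent at $t_1$ if $t_1\in R$, and the left tangent at $t_1$ otherwise. In the first case the side is called an \emph{inlet}. Symmetrically, the \emph{right side} is the left tangent at $t_2$ if $t_2\in L$ (an inlet), and the right tangent otherwise. There is no side at an infinite end.

The closed interval between the feet of the sides is the \emph{base}; it is unbounded if a side is missing. The points of the base where $q=f$ are \emph{contact points}, and the complementary intervals in the base are \emph{gaps}. The \emph{figure} with plane $q$ is the closed part of the strip that lies between the sides and on or above the chords over the gaps.
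\end{Def}

A figure without inlets is a \emph{multicup}. A figure with one inlet is a trolleybus or, if it has more than two contact points, a multitrolleybus. A figure with two inlets is a \emph{leaf}: an angle, a birdie, or a multibirdie, according as it has one, two, or more contact points.

A \emph{root} is either a multicup or the long chord $[U(t-\eps),U(t+\eps)]$ with $t\in L\cap R$. In the latter case its plane is $q_t$, its base is $[t-\eps,t+\eps]$, and we put $t_1=t_2=t$. By \eqref{sep}, the bases of distinct roots have disjoint interiors.

An interval $[a,b]$ with $0<b-a\le2\eps$ is an \emph{$\eps$-chord} if $\B_\eps$ is affine on $[U(a),U(b)]$. Its \emph{cap} is the convex hull of $U([a,b])$.

\begin{St}\label{tiling}
The closure of every gap is an $\eps$-chord, and on each figure $\B_\eps$ equals the plane of the figure. The strip is the union of the figures, the tangents from Theorem~\textup{\ref{TA}(c)}, the caps of the gaps, and the caps $K_t$ with $t\in L\cap R$. On each of these caps, $\B_\eps$ is the ordinary concave envelope of the boundary values in that cap.
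\end{St}

\subsection{Main results}

We speak of $\eps$-roots, $\delta$-figures, and so on to indicate the radius.

\begin{Th}\label{TB}
Let $f$ satisfy \eqref{G} and let $0<\delta<\eps<\eps_\infty$.
\begin{enumerate}
\item \textup{(No root is born.)} The base of each bounded $\eps$-root contains the base of a $\delta$-root which either has strictly larger curvature or has the same base and the same plane.
\item \textup{(Roots grow.)} Given a bounded $\delta$-root, for all $\eps$ close enough to $\delta$ its base lies in the base of an $\eps$-root, and the latter base tends to the former as $\eps\downarrow\delta$. A multicup keeps its base and plane for $\eps$ close to $\delta$.
\item \textup{(The other figures shrink.)} Every $\eps$-chord $J$ contains the base of a $\delta$-root, or lies in the base of a $\delta$-root, or lies in the closure of a single gap of a $\delta$-figure with an inlet. In the last case, $J$ and the gap have no common endpoint at which $f$ is differentiable.
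\item \textup{(Multifigures with inlets are exceptional.)} For all but countably many radii there are no multitrolleybuses and no multibirdies.
\item \textup{(The evolution is continuous and diminishes variation.)} The map $\eps\mapsto\kappa_\eps$ is continuous in $L^1_{\mathrm{loc}}$. Neither the total variation of $\kappa_\eps$ nor the number of sign changes of $d\kappa_\eps$ increases with $\eps$.
\end{enumerate}
\end{Th}

The first statement also shows that roots never split. By the third, the base of a multitrolleybus or a multibirdie breaks at once at all its contact points, and only a growing root can cover these points again.

For regular $f$, a \emph{peak} is a point or a bounded interval at which $f'''$ changes sign from plus to minus. Thus the peaks are the bounded essential roots $c_i$ of \cite{ISVZ}. The essentially critical points are defined in \cite[Subsection 4.4.3]{ISVZ}; we list their types in Subsection~\ref{s51}.

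\begin{Th}\label{TC}
Let $f$ be regular and have $n$ peaks, of which $m$ are intervals of positive length. Then the evolution has at most
\[
\frac{3n^2+n+2}{2}+m
\]
essentially critical points. For every $n\ge0$ the bound is attained by some $f$ with $m=0$.
\end{Th}

\section{Patterns for the Bellman function}\label{s3}

\subsection{Passage to the limit}

If upper semicontinuous functions $f_k$ decrease to $f$, then
\begin{equation}\label{usc}
\limsup f_k(s_k)\le f(s)\quad\text{whenever } s_k\to s.
\end{equation}

\begin{Le}\label{comp}
Let such $f_k$ satisfy \eqref{G}, let $\eps_k\to\eps$, and let $\Omega_{\eps_k}\ni x_k\to x$. Then $\limsup\B_{\eps_k}(x_k;f_k)\le\B_\eps(x;f)$. The supremum in \eqref{Bf} is attained.
\end{Le}

\begin{proof}
Choose non-decreasing $\varphi_k$ realizing $\B_{\eps_k}(x_k;f_k)$ up to $1/k$. For $\eps<\sigma<\eps_\infty$ and large $k$, the integrals of $e^{|\varphi_k|/\sigma}$ are bounded. By Helly's theorem a subsequence converges to some $\varphi$ pointwise on $(0,1)$, and the functions $e^{|\varphi_k|/\eps_\infty}$ are uniformly integrable. Hence $\varphi$ is admissible in \eqref{Bf}. By \eqref{usc} and Fatou's lemma, $\limsup\av{f_k(\varphi_k)}\le\av{f(\varphi)}$. This applies to any subsequence, which gives the first claim. Constant sequences give the second.
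\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{TA}}]
\emph{Regular data.} By \cite[Theorems 4.4.15 and 5.3.2]{ISVZ}, in this case $\B_\eps\in C^1(\Omega_\eps)$, and the free boundary consists of finitely many arcs, each belonging to a linearity domain or to a tangent domain. On a domain of right or left tangents with feet $u=t\pm\eps$,
\[
\B_\eps=\mu(u)(x_1-u)+f(u),\qquad \pm\eps\mu'+\mu=f',\qquad \pm\mu''<0,\qquad 2\,\partial\B_\eps/\partial x_2=\mu'(u);
\]
see \cite[Section 3.2]{ISVZ}. Thus $g'(t)=\mu(u)$ and $g''(t)=\mu'(u)$ there. On arcs of both kinds $g''=2\,\partial\B_\eps/\partial x_2$. So $q_t$ is the tangent plane at $W_\eps(t)$, and it majorizes the concave function $\B_\eps|_{K_t}$.

On a tangent domain, $q_t$ touches $f$ at the foot. The points of a linearity domain on the fixed boundary leave no gaps longer than $2\eps$, so one of them lies within $\eps$ of $t$. This proves (b) and (c). If \eqref{sep} failed, a domain of right tangents would overlap a domain of left tangents. This proves (a).

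\emph{Bounds.} Suppose (a) and (b) hold. The function $g$ is locally bounded, and by \eqref{basic} $g''$ is locally bounded above. Hence $g'$ is locally bounded and $\kappa$ is bounded in $L^1_{\mathrm{loc}}$. By unimodality, $\kappa\le\kappa(t)$ on $(t-\eps,t)$ or on $(t,t+\eps)$, so $\kappa(t)\ge-\eps^{-1}\int_{t-\eps}^{t+\eps}|\kappa|$. Using unimodality again, we see that
\begin{equation}\label{BV}
\kappa\text{ and its variation are locally bounded.}
\end{equation}
The bounds depend only on the constants in \eqref{G}, and are uniform for $\eps$ in compact subsets of $(0,\eps_\infty)$.

\emph{General data.} Regard $f(s)/\cosh(s/\eps_\infty)$ as a function of $y=\tanh(s/\eps_\infty)$, and extend it to $y=\pm1$ by its supremum. It is bounded and upper semicontinuous on $[-1,1]$, hence a decreasing limit of polynomials $P_k(y)$. The functions $f_k(s)=\cosh(s/\eps_\infty)P_k(y)$ are rational in $e^{s/\eps_\infty}$. They are therefore regular, with $\eps_\infty$ replaced by any smaller number. By Lemma~\ref{comp}, their Bellman functions decrease to $\B_\eps$.

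By \eqref{BV} we may assume that the corresponding $\kappa_k$ converge everywhere to some $\tilde\kappa$. Then $g_k\to g$ in $C^1_{\mathrm{loc}}$, $g''=\tilde\kappa$ almost everywhere, and $\tilde\kappa$ is unimodal on intervals of length $2\eps$. In view of \eqref{usc}, statement (b) holds with $\tilde\kappa$ in place of $\kappa$. Let $\kappa(t)$ be the larger one-sided limit of $\tilde\kappa$ at $t$. Then (a) holds, and we get (b) by letting $\tau\to t$ from the corresponding side. Indeed, a point of $K_t$ off the two tangents lies in $K_\tau$ for $\tau$ near $t$, while on the tangents $q_t$ does not depend on $\kappa(t)$.

Finally, let $t\in R$. For large $k$, the function $\kappa_k$ cannot be non-decreasing on a given neighborhood of $t$. So there are $t_k\to t$ with $g_k(t_k)+\eps g_k'(t_k)=f_k(t_k+\eps)$. By \eqref{usc} and \eqref{basic}, $q_t(t+\eps)=f(t+\eps)$. Concavity and (b) now give $\B_\eps=q_t$ on the right tangent. The case $t\in L$ is symmetric.
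\end{proof}

\subsection{Chords and figures}

A plane $p$ \emph{supports} $\B_\eps$ at an interior point $x$ if $\B_\eps\le p$ near $x$ with equality at $x$. The inequality then holds on each convex subset of $\Omega_\eps$ containing $x$. The first claim of the next lemma is an instance of the hereditary principle of \cite{SZ,D}.

\begin{Le}\label{chord}
Let $J=[a,b]$ be an $\eps$-chord. On its cap, $\B_\eps$ is the concave envelope of $f|_J$. Among the planes that majorize $f$ on $J$ and equal $f$ at $a$ and $b$, there is one, $p_J$, that is least on $J$. It supports $\B_\eps$ at all points of $[U(a),U(b)]$ interior to $\Omega_\eps$, and $\B_\eps\le p_J$ for $a<x_1<b$.
\end{Le}

\begin{proof}
The envelope does not exceed $\B_\eps$ and equals it on the chord. Replacing $\B_\eps$ by the envelope in the cap therefore preserves local concavity, and minimality gives the first claim.

Let $y$ be a point of the chord interior to $\Omega_\eps$. Every plane supporting $\B_\eps$ at $y$ belongs to the family in the statement. Let $p$ be the supporting plane of largest curvature, so that $p''/2$ is the derivative of $\B_\eps$ at $y$ in $x_2$ from below. Any plane $q$ of the family majorizes the envelope, that is, $\B_\eps$ on the cap, with equality at $y$. Hence $q''\le p''$, which means $q\ge p$ on $J$. So $p=p_J$. The last claim follows from concavity on vertical segments.
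\end{proof}

\begin{Le}\label{ends}
Let $q$ be the plane of a figure or a root, and let $t_1$ be finite. If the left side is an inlet, then $\kappa>q''$ immediately to the left of $t_1$. Otherwise $\kappa<q''$ on $(t_1-2\eps,t_1)$, and $f<q$ on $[a-2\eps,a)$, where $a=t_1-\eps$. Symmetric statements hold at $t_2$. For a root, $\B_\eps(x)\le q(x)$ whenever $x_1$ lies in the base.
\end{Le}

\begin{proof}
We may assume $q=0$. By unimodality, $\kappa$ is monotone on a left neighborhood of $t_1$. It cannot vanish identically there, since otherwise $t_1\notin L\cup R$ for a figure and $t_1\notin L$ for a long chord. So $\kappa$ has a strict sign there. If the sign is positive, then $\kappa$ does not increase near $t_1$ on the right and $\kappa(t_1-)\ge0$; for a long chord this contradicts \eqref{sep} and $\kappa(t_1)=0$, and for a figure it gives $t_1\in R$. If the sign is negative, unimodality shows that $t_1\in L$ and, for a figure, that $t_1\notin R$. By \eqref{sep}, $\kappa<0$ on all of $(t_1-2\eps,t_1)$.

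In the latter case $g(t_1)=g'(t_1)=0$, so $g<0$ and $g'>0$ on $[t_1-2\eps,t_1)$. If $\tau=x_1+r(x)$ belongs to this interval, then
\[
\B_\eps(x)\le q_\tau(x)=g(\tau)-r(x)g'(\tau)<0.
\]
For $x=U(s)$ this is the claim about $f$. Now let $x_1$ lie in the base of a root. Either this estimate or its mirror image applies to $x$, or $x\in K_t$ for some $t\in[t_1,t_2]$, and then $\B_\eps(x)\le q_t(x)=0$.
\end{proof}

Thus the roots correspond exactly to the closed intervals $[t_1,t_2]$, possibly degenerate or unbounded, on which $\kappa$ is constant and just outside which it is smaller. Likewise, the leaves correspond to the local minima of $\kappa$.

\begin{proof}[Proof of Proposition~\textup{\ref{tiling}}]
The feet of the sides are contact points by Theorem~\ref{TA}(c). By (b), no gap is longer than $2\eps$. Every point between the sides lies on a side or in some $K_t$ with $t_1<t<t_2$, so $\B_\eps\le q$ there. By concavity, equality holds on the chords over the gaps. It thus holds on the whole boundary of the figure, and by concavity on vertical segments it holds inside.

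By \eqref{sep}, the tangents from (c) meet only at their endpoints. Their union is closed, and each of them separates the strip. So any other point lies between two consecutive tangents, or beyond an extreme one, or there are no tangents at all. If the two consecutive tangents have the same $t$, the point lies in $K_t$ with $t\in L\cap R$. In the other cases it lies in a figure or in the cap of one of its gaps. Lemma~\ref{chord} gives the last statement.
\end{proof}

\section{Evolution of the Bellman function}\label{s4}

In this section $\delta<\eps$, so $\B_\delta\le\B_\eps$ on $\Omega_\delta$. The symbols $g$, $\kappa$, $q_t$, $W$ without an index refer to $\delta$.

\subsection{Preparation to evolution}

\begin{Le}\label{rigid}
\textup{(i)} Let $\Gamma$ be a connected subset of the interior of $\Omega_\eps$ on which $\B_\eps\ge p$. If the plane $p$ supports $\B_\eps$ at one point of $\Gamma$, it does so at all points of $\Gamma$.

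\textup{(ii)} If the plane $q$ of a $\delta$-figure supports $\B_\eps$ at a point of this figure off the fixed boundary, then the figure is a multicup.
\end{Le}

\begin{proof}
The set of points of $\Gamma$ at which $p$ supports $\B_\eps$ is open in $\Gamma$. It is also closed, because $\B_\eps$ is concave on every disc in $\Omega_\eps$. This proves (i).

Apply (i) to the figure with the fixed boundary removed. If $t_1$ is finite, then $q$ supports $\B_\eps$ at $W(t_1)$, so $g\le q\circ W$ near $t_1$. The difference $g-q\circ W$ vanishes at $t_1$ together with its derivative. If the left side were an inlet, Lemma~\ref{ends} would make this difference positive to the left of $t_1$. The right side is treated in the same way.
\end{proof}

The next lemma replaces the induction over critical points in \cite{ISVZ}.

\begin{Le}\label{hered}
Let $b-a>2\delta$. Let the plane $q$ equal $f$ at $a$ and $b$, and let $\B_\eps\le q$ for $a<x_1<b$. Then either $[a,b]$ contains the base of a $\delta$-root of curvature greater than $q''$, or it lies in the base of a $\delta$-multicup with plane $q$.
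\end{Le}

\begin{proof}
Assume $q=0$. By continuity, $\B_\delta\le0$ for $a\le x_1\le b$. In particular $g\le0$ on $[a,b]$, and \eqref{basic} gives $\kappa(a)\le0$ and $\kappa(b)\le0$. Let $M$ be the maximum of the upper semicontinuous function $\kappa$ on $[a,b]$.

Suppose $M>0$. A component $[t_1,t_2]\subset(a,b)$ of the set where $M$ is attained corresponds to a root. Let $p$ be its plane. If $t_1-\delta<a$, the left tangent at $t_1$ contains a point $(a,a^2+y)$ with $y>0$. Since $p(a)\ge f(a)=0$, we get
\[
0\ge\B_\delta(a,a^2+y)=p(a)+My/2>0,
\]
a contradiction. So $t_1-\delta\ge a$, and similarly $t_2+\delta\le b$.

Suppose $M\le0$. Then $g$ is concave on $[a,b]$, and by \eqref{basic}
\[
\delta g'(a+\delta)\le g(a+\delta)\le0\le-g(b-\delta)\le\delta g'(b-\delta)\le\delta g'(a+\delta).
\]
All these numbers vanish, so $g=0$ on $[a+\delta,b-\delta]$. The corresponding arc belongs to a figure with plane $0$, which is a multicup by Lemma~\ref{rigid}.
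\end{proof}

\subsection{Proof of Theorem~\ref{TB}}

\paragraph{No root is born.}
By Lemma~\ref{ends}, we may apply Lemma~\ref{hered} to the base $[a,b]$ and the plane $q$ of the $\eps$-root. In the second alternative the base of the multicup is exactly $[a,b]$. Indeed, its gaps are at most $2\delta$ long, while $f<q$ on $[a-2\eps,a)\cup(b,b+2\eps]$.

\paragraph{Continuity.}
We need this part of statement 5 next. Let $G=\lim_{\sigma\uparrow\eps}\B_\sigma$ below the free boundary of $\Omega_\eps$, and extend $G$ to that boundary by limits along verticals. A short segment meeting the free boundary is the limit of its downward translates, so $G$ is locally concave on $\Omega_\eps$. By minimality, $G\ge\B_\eps$.

Let $\eps_k\to\eps$. By monotonicity in the radius, we now have $\liminf\B_{\eps_k}(x)\ge\B_\eps(x)$ below the free boundary. For $0<y<\eps^2$ and large $k$, Theorem~\ref{TA}(b) gives
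\[
g_{\eps_k}(t)\ge\B_{\eps_k}(t,t^2+y)+\tfrac12\kappa_{\eps_k}(t)(\eps_k^2-y).
\]
Let $k\to\infty$ and then $y\uparrow\eps^2$. By \eqref{BV} and concavity on the vertical, $\liminf g_{\eps_k}(t)\ge g_\eps(t)$. Lemma~\ref{comp} gives the opposite inequality for the upper limit. So $g_{\eps_k}\to g_\eps$, and \eqref{BV} yields $\kappa_{\eps_k}\to\kappa_\eps$ in $L^1_{\mathrm{loc}}$.

\paragraph{Roots grow.}
Let the $\delta$-root correspond to $[t_1,t_2]$ and have base $[a,b]$ and plane $0$. Fix a small $\eta>0$. There is $\gamma>0$ such that $\kappa\le-3\gamma$ on $[t_1-\eta,t_1-\eta/2]$ and on $[t_2+\eta/2,t_2+\eta]$, while $\kappa>-\gamma$ on some interval between them. By continuity in $L^1_{\mathrm{loc}}$, for $\eps$ near $\delta$ the function $\kappa_\eps$ is larger at some point of the middle interval than at some points of both outer ones. Hence some $\eps$-root corresponds to a subinterval of $(t_1-\eta,t_2+\eta)$.

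Its base extends beyond $[a,b]$ by less than $\eta+\eps-\delta<2\delta$ on either side. By statement 1 it contains the base of a $\delta$-root. This can only be $[a,b]$, because such bases have length at least $2\delta$ and disjoint interiors. Since $\eta$ is arbitrary, the bases converge.

Now let $b-a>2\eps$, and let $p$ be the plane of this $\eps$-root. If the bases or the planes differ, then $p''<0$ by statement 1. Since $p(a),p(b)\ge0$, we get $p>0\ge f$ on $(a,b)$. This contradicts Theorem~\ref{TA}(b).

\paragraph{The other figures shrink.}
Let $J=[a,b]$ and subtract $p_J$ from $f$, so that $p_J=0$. If $b-a>2\delta$, Lemmas~\ref{chord} and~\ref{hered} give the trichotomy. Let $b-a\le2\delta$. Then the chord lies in $\Omega_\delta$, and $0\le\B_\delta\le\B_\eps=0$ on it.

Call $u$ \emph{exposed} if $q_t(u)=f(u)$ for some $t$ with $|u-t|\le\delta$. All feet and contact points are exposed. If $(a,b)$ has no exposed points, then by Proposition~\ref{tiling} it lies in a single gap or in the base of a root, as required.

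Suppose $u\in(a,b)$ is exposed, and take the corresponding $t$. We shall show that $J$ lies in the base of a root. We have $\B_\delta=q_t$ on the segment $[U(u),W(t)]$, which meets the chord at a point $y\ne U(u)$. If $y\ne W(t)$, then on this segment the affine function $\B_\delta$ vanishes at $y$ and is non-positive near $y$, so it vanishes identically. If $y=W(t)$, then $J=[t-\delta,t+\delta]$ and $q_t$ vanishes on the chord. As $q_t$ touches $f$ inside $J$, we have $q_t=p_J$, with the same conclusion.

By Lemma~\ref{rigid}(i), the plane $0$ supports $\B_\eps$ at $W(t)$. Thus $g\le0$ near $t$ and $g(t)=g'(t)=0$. The function $\kappa$ is monotone on either side of $t$. So on each side, near $t$, either $g\equiv0$ or $\kappa<0$.

Assume first that $\kappa<0$ on both sides and $\kappa(t)<0$. Since $q_t(u)=f(u)=0$, we have $u=t\pm\delta$, say $u=t+\delta$. For $\tau$ slightly larger than $t$, the right tangent at $\tau$ meets $[U(u),U(b)]$ at a point $x$. Then
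\[
0\le\B_\delta(x)\le g(\tau)+(x_1-\tau)g'(\tau)<0,
\]
which is impossible. In the remaining cases $W(t)$ belongs to a root with plane $0$. This root is a long chord if $\kappa<0$ on both sides and $\kappa(t)=0$. It is a multicup, by Lemma~\ref{rigid}(ii), if $g\equiv0$ on one side. Its base contains $u$. The points $a$ and $b$ are zeros of $f$ within $2\delta$ of $u$, so they lie in the base by Lemma~\ref{ends}. The trichotomy is proved.

Finally, let $J$ lie in the closure of a gap of a $\delta$-figure with plane $q$, and let $f$ be differentiable at a common endpoint $u$. Since $b-a<2\eps$, we have $\B_\eps\le p_J$ near $U(u)$. By Theorem~\ref{TA}(b) and Lemma~\ref{ends},
\begin{equation}\label{nbhd}
q\ge f\text{ on a neighborhood of the base of the figure.}
\end{equation}
So both planes are tangent to $f$ at $u$, and $p_J-q=c(s-u)^2$. The other endpoint of $J$ shows that $c\le0$. Therefore $\B_\eps\le q$ near $U(u)$, and $q$ supports $\B_\eps$ at nearby points of the chord over the gap. By Lemma~\ref{rigid}(ii), the figure has no inlets.

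\paragraph{Countability.}
Suppose a $\delta$-figure with plane $q$ has an inlet and three contact points. By \eqref{nbhd}, these points lie in an interval $I$ with rational endpoints on which $q\ge f$. The concave envelope of $f|_I$ equals $q$ on a triangle. So there are countably many such planes for each $I$, and countably many in all. Assign to $\delta$ the pair $(q,y)$, where $y$ is a rational interior point of the figure. If a larger radius $\eps$ had the same pair, $q$ would support $\B_\eps$ at $y$, contrary to Lemma~\ref{rigid}(ii).

\paragraph{Variation.}
The function $\kappa_\eps$ is monotone between its bounded roots and leaves, which alternate and form a locally finite family. By statement 1, inside the base of a bounded $\eps$-root with plane $q$ there is a point where $\kappa_\delta\ge q''$. If $w$ is a contact point of an $\eps$-leaf with plane $q$, then Theorem~\ref{TA}(b) for the radius $\eps$ gives $g_\delta(w)\le q(W_\delta(w))=f(w)+q''\delta^2/2$. So $\kappa_\delta(w)\le q''$ by \eqref{basic}. These points come in the same order as the roots and leaves.

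Suppose $\kappa_\eps$ is monotone near $-\infty$, with limit $\lambda\in[-\infty,\infty]$. We claim that $\liminf\kappa_\delta\le\lambda\le\limsup\kappa_\delta$ at $-\infty$. Otherwise, after subtracting a plane, one of the functions $g_\delta,g_\eps$ is concave near $-\infty$, while the other grows there at least quadratically. The concavity and \eqref{basic} show that $f$ is bounded above by a linear function $l$ near $-\infty$. Hence $f(s)\le l(s)+C'e^{s/\eps_\infty}$ on $\R$. By the John--Nirenberg inequality, both $g_\delta$ and $g_\eps$ are at most $l+O(1)$ near $-\infty$, a contradiction. The same applies at $+\infty$.

Thus $\kappa_\delta$ reproduces any finite sequence of consecutive rises and falls of $\kappa_\eps$ with at least the same amplitudes, up to an arbitrarily small error at infinity. This finishes the proof.\qed

\section{The number of critical points}\label{s5}

\subsection{The upper bound}\label{s51}

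Let $f$ be regular. We recall what is proved in \cite[Theorem 4.1.2 and Sections 4.3, 4.4]{ISVZ}. For small $\eps$, each peak carries a root. It is a long chord with a cup beneath it if the peak is a point, and a multicup otherwise. There are no trolleybuses, and there are at most $n+1$ leaves, all of them angles.

Between essentially critical points, the long chords of the roots expand strictly at both ends and leave chordal domains beneath them. Multicups keep their bases. The base of each trolleybus or birdie descends continuously through the chordal domain below it. Angles move, and may join or leave trolleybuses. A moment is essentially critical when at least one of the following events occurs.
\begin{enumerate}
\item[(E1)] A leaf meets a root or escapes to infinity. The number of leaves, which never increases, then drops. This is the only way in which a root can turn into a figure with an inlet.
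\item[(E2)] The long chord of a root meets a trolleybus. Unless (E1) occurs too, the result is a new bounded multicup.
\item[(E3)] A differential of the long chord of a root vanishes, in which case the corresponding endpoint is a peak. The chord becomes \emph{marked} (a fictitious vertex of the third type).
\item[(E4)] The base of a multicup gets length $2\eps$. Afterwards the multicup is \emph{closed}, that is, covered by chords.
\item[(E5)] The base of a trolleybus or a birdie reaches a closed multicup, a marked chord, or the origin of a cup, which then disappears from the picture.
\end{enumerate}
New multicups arise only in (E1) and (E2), when a root merges with other roots or trolleybuses.

For a bounded root $\rt$, let $S(\rt)$ be the set of peaks contained in its base. This is a set of consecutive peaks. At least one of them meets the interior of the base, since each descending chain of chordal domains and closed multicups ends at a peak. Call $\rt$ \emph{special} if it is a bounded multicup or a marked chord taken at the moment $\eps>0$ of its appearance. Then for $\tau$ slightly less than $\eps$ there is a $\tau$-root $\rt_\tau$ with
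\begin{equation}\label{proper}
S(\rt_\tau)\subsetneq S(\rt).
\end{equation}
Indeed, in a merger another participant brings a peak of its own, and in (E3) the chord has just reached a peak. In particular, $S(\rt)$ has at least two elements.

We claim that distinct special roots have distinct sets $S$. Suppose $S(\rt')=S(\rt)$, where $\rt'$ appears at the moment $\delta\le\eps$. If $\delta=\eps$, the bases overlap and $\rt'=\rt$. If $\delta<\eps$, take $\tau\in(\delta,\eps)$ in \eqref{proper}. By Theorem~\ref{TB}, the base of $\rt_\tau$ contains the base of a $\delta$-root $\rt''$. Since $S(\rt'')\subset S(\rt')$, the bases of these two $\delta$-roots overlap, so $\rt''=\rt'$. This contradicts \eqref{proper}.

Hence there are at most $\binom n2$ special roots. Each accounts for at most three critical points: its appearance, (E4), and (E5). Every other critical point comes from (E1), which occurs at most $n+1$ times, or from an object present for small $\eps$. The origin of a cup accounts for one critical point, and an initial multicup for two. The total is at most
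\[
3\binom n2+(n+1)+(n-m)+2m=\frac{3n^2+n+2}2+m.
\]

\subsection{A barrier}

The next lemma lets us change $f$ far away without disturbing the events already arranged. Put $h_T(s)=s_+^2(s-3T)$, and note that $h_T\ge-4T^3$.

\begin{Le}\label{barrier}
Let $f\le q+Ah_T(\cdot-u)$ on $\R$, where $q$ is a plane and $A\ge0$. Then $\B_\eps(x)\le q(x)$ for $\eps\le T$ and $x_1\le u$.
\end{Le}

\begin{proof}
We have $h_T(s-u)=3\int_u^\infty(s-v)_+(s-v-2T)\,dv$. So it suffices to show that $\av{\psi(\psi-2T)}\le0$ for $\psi=(\varphi-v)_+$, where $\varphi\in\BMO_T$ is non-decreasing and $v\ge\av{\varphi}$. Here $\psi\in\BMO_T$ and $\av{\psi}\le T$. If $\psi\le2T$, the inequality is clear. Otherwise $\av{\psi}_J=T$ for some $J=[y,1]$. Then $\av{\psi(\psi-2T)}_J=\av{(\psi-T)^2}_J-T^2\le0$, while $0\le\psi\le T$ off $J$.
\end{proof}

\subsection{An example with the largest number of critical points}

For $n=0$ the bound is attained by the escaping angle of \cite[Subsection 3.5.3]{ISVZ}. Let $n\ge1$. In our example the $k$th cup swallows its $k-1$ predecessors one at a time, is hit by an angle, and releases them one at a time.

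Take a rapidly increasing sequence $0=p_0<p_1=1<p_2<\dots<p_n$ and put
\[
F_k(s)=\max_{0\le j\le k}\big(p_js-p_j^{5/3}\big).
\]
The function $F_n$ has corners $1=c_1<\dots<c_n$, where $c_j\ge p_j^{2/3}$. We require $p_2>2$ and $c_{j+1}-c_j>2$. The interval on which the slope is $p_j$ will be called the $j$th \emph{piece}.

We obtain $f$ from $F_n$ as follows. Replace the point mass of $F_n''$ at $c_j$ by a symmetric triangular bump of the same mass on $[c_j-\rho_j,c_j+\rho_j]$. Then add $(s-N)_+^{5/2}+\eta\theta(s)$, where $N>c_n+1$, $\theta\in C^2$ vanishes on $[-N,\infty)$, and $\theta''(s)=1-e^{-(s+N)^2}$ for $s<-N$. The function $f$ is convex and regular for every $\eps_\infty$, which we take larger than all the moments below. Its peaks are the points $c_j$. For small $\eta$ and $\rho_j$,
\[
f\le H,\qquad\text{where } H(s)=1+s^2+2s_+^{5/2}.
\]
We choose the parameters in the order $p_2,\dots,p_n,N,\eta,\rho_1,\dots,\rho_n$.

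\paragraph{The triangles.}
Suppose $p_1,\dots,p_k$ are chosen and $1\le i<k$. Let the quadratic polynomial $Q$ interpolate $p^{5/3}$ at $p_{i-1},p_i,p_k$. The second derivative of $p^{5/3}$ is positive and the third is negative. So $Q$ is strictly convex, and $Q(p_j)<p_j^{5/3}$ for all other $j\le k$. Therefore the Legendre transform $q_{ik}(s)=\sup_p(ps-Q(p))$ is a plane majorizing $F_k$. It touches $F_k$ exactly at $Q'(p_{i-1})$, $Q'(p_i)$, $Q'(p_k)$, which lie in the pieces $i-1$, $i$, $k$. Let $\Delta_{ik}$ be the triangle with the corresponding vertices on the parabola, and let $2\beta_{ik}$ be its horizontal width.

Take $T_k>\max_i\beta_{ik}$ and a point $u$ to the right of all these points of contact. For some $A>0$ we have $q_{ik}-F_k\ge4AT_k^3$ on $[u,\infty)$ for all $i<k$. Choose $M_k>u+2T_k$ so that $H\le q_{ik}+Ah_{T_k}(\cdot-u)$ on $[M_k,\infty)$. Then choose $p_{k+1}$ so large that
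\[
c_{k+1}>M_k+1,\qquad c_{k+1}-c_k>4T_k.
\]
At the end, take $N$ larger than all the $M_k$ and such that all the points of contact lie in $(-N,N)$.

If $\eta$ and the $\rho_j$ are small, then $f\le q_{ik}+Ah_{T_k}(\cdot-u)$ on $\R$, and $q_{ik}$ has only its three points of contact with $f$ on $(-\infty,M_k]$. By Lemma~\ref{barrier} and concavity, $\B_\eps=q_{ik}$ on $\Delta_{ik}$ for $\beta_{ik}\le\eps\le T_k$. For $\beta_{ik}<\eps<T_k$, the linearity domain containing $\Delta_{ik}$ has no further points on the fixed boundary. By Lemma~\ref{rigid}(ii) it has no inlets. So $\Delta_{ik}$ is a closed multicup. It appeared at some moment $\alpha_{ik}<\beta_{ik}$ and became closed at $\beta_{ik}$. Its gaps are at most $2\alpha_{ik}$ long. Let $\gamma_{ik}$ be the moment when it disappears.

\paragraph{Short chords.}
Let $\pi_{j,r}$ be the plane tangent to $F_n$ at $c_j\pm r$, where $r<1$. Up to a linear function independent of $r$, it equals $\frac14(p_j-p_{j-1})\big((s-c_j)^2/r+r\big)$. Given $T$, for all small $r$ we have $H\le\pi_{j,r}+h_T(\cdot-c_j-1)$ when $|s-c_j|\ge1$. If $\rho_j$ is then small enough, $f<\pi_{j,r}$ for $|s-c_j|\le1$, except at $c_j\pm r$. By Lemma~\ref{barrier}, $\B_\eps\le\pi_{j,r}$ for $x_1\le c_j+1$ and $\eps\le T$. Thus
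\begin{equation}\label{short}
[c_j-r,c_j+r]\text{ is an $\eps$-chord for } r\le\eps\le T.
\end{equation}
The required smallness of $r$ and $\rho_j$ does not depend on $\eta$ or on the other $\rho_i$.

\paragraph{The beginning.}
Choose $\eps_0$ so that this construction works with $T=1$, for $r=\eps_0$ and $r=2\eps_0$ and all $j$. Apply Lemma~\ref{hered} with $\delta=\eps_0$ and $q=\pi_{j,2\eps_0}$. Its second alternative would give a gap of length $4\eps_0$, so the first holds. Hence all $n$ cups are still separate roots at the moment $\eps_0$, and none has met a leaf. The base of the first one is $[a,a+2\eps_0]$, where $a=c_1-\eps_0$.

For very small $\eps$ there is an angle to the left of this cup, because $f'''<0$ near $-\infty$. If it were present at $\eps_0$, its vertex $w\le a$ would satisfy the balance equation \cite[Subsection 3.4.1]{ISVZ}
\[
\eta\int_{-\infty}^{-N}e^{-|s-w|/\eps_0}\theta'''(s)\,ds+\frac{e^{(w-a)/\eps_0}}{2\eps_0}=0.
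\]
The first term is at most $\eta e^{w/\eps_0}\int e^{-s/\eps_0}|\theta'''|\,ds$ in absolute value, and this integral is finite. For small $\eta$ there is no solution. So the angle escapes to $-\infty$ at some moment $d_0\le\eps_0$.

\paragraph{The end.}
The tangent plane to $\B_\eps$ at $U(u)$ majorizes $\B_\eps$ at $W_\eps(u+\eps)$. At the latter point, $u+\eps\log(1/t)$ is admissible in \eqref{Bf}. Integrating by parts twice, we get
\[
2\frac{\partial\B_\eps}{\partial x_2}(U(u))\ge\int_0^\infty f''(u+\eps y)e^{-y}\,dy\ge\frac{15}4\int_0^\infty(u+\eps y-N)_+^{1/2}e^{-y}\,dy.
\]
The right-hand side increases to infinity with $\eps$ and does not depend on the $\rho_j$. The left-hand side equals $q_{ik}''$ at a vertex of $\Delta_{ik}$ as long as this multicup exists. So there is $\tau_1>1$, independent of the $\rho_j$, that exceeds all the $\gamma_{ik}$.

Given $\tau_j$, choose $r\le\eps_0$ and $\rho_j$ so that \eqref{short} holds with $T=\tau_j$. By Lemma~\ref{chord}, $c_j$ is still the origin of a cup at $\tau_j$. While it remains an origin, the left-hand side above equals $f''(c_j)$ at $u=c_j$. So the origin disappears before some moment $\tau_{j+1}$ that does not depend on $\rho_{j+1},\dots,\rho_n$. This gives $n$ distinct critical points, one in each interval $(\tau_j,\tau_{j+1}]$.

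\paragraph{The order of events.}
It remains to check that the other critical points are distinct as well. Just before $T_k$, the closed multicups $\Delta_{ik}$, $i<k$, coexist. For $i\ge2$, the middle vertex of $\Delta_{ik}$ lies under the chord over the right gap of $\Delta_{i-1,k}$, hence so does the whole triangle. The two triangles have no common side, since $\B_\eps\in C^1$ and their planes differ. Thus $\beta_{ik}<\alpha_{i-1,k}$. The outer triangle must disappear first, after which a base has to descend continuously to the inner one. Thus $\gamma_{i-1,k}<\gamma_{ik}$. Just after $\beta_{1k}$ the triangle $\Delta_{1k}$ lies under a root, and just before $\gamma_{1k}$ it lies under a trolleybus or a birdie. So (E1) occurs at some moment $d_k$ in between. For $2\le k\le n$ we have obtained
\[
\alpha_{k-1,k}<\beta_{k-1,k}<\dots<\alpha_{1k}<\beta_{1k}<d_k<\gamma_{1k}<\dots<\gamma_{k-1,k}.
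\]

Next, $\gamma_{k-1,k}<\alpha_{k,k+1}$. Indeed, the base of $\Delta_{k,k+1}$ contains $[c_k,c_{k+1}]$, so $\alpha_{k,k+1}>T_k$. At the moment $\alpha_{k,k+1}$, the left side of the new multicup runs from the piece $k-1$ to the free boundary. It therefore crosses the upper side of $\Delta_{k-1,k}$. The two planes differ and $\B_\eps\in C^1$, so $\Delta_{k-1,k}$ has disappeared strictly earlier.

Finally, let $d_1>\eps_0$ be the first moment at which a cup meets a leaf. It precedes the disappearance of every origin. If $n\ge2$, the gaps of $\Delta_{12}$ are in the ratio $1:(p_2-1)$, so they are unequal. The shorter one is not a long chord at the moment $\alpha_{12}$, and hence comes from a trolleybus or a birdie. Therefore $d_1<\alpha_{12}$.

We have found the $n+1$ moments $d_0,\dots,d_n$, the $3\binom n2$ moments $\alpha_{ik},\beta_{ik},\gamma_{ik}$, and the $n$ moments at which the origins disappear. They are all distinct, and Theorem~\ref{TC} is proved.\qed

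\section{Further development}

We have treated only the parabolic strip and the radii $\eps<\eps_\infty$. The proofs in Section~\ref{s4} rest on Theorem~\ref{TA} and on comparison with supporting planes, so it is natural to expect an analog of Theorem~\ref{TB} for the domains of \cite{ISVZ2}, including those of the Muckenhoupt classes. We have not proved this. Nor do we claim that the term $m$ in Theorem~\ref{TC} is optimal.

\end{document}
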